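# Colimits of Adams stacks without Tannaka duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that the 2-category of Adams stacks over any commutative ring has all bicategorical limits and colimits. We give a short proof whose only geometric input is faithfully flat descent. We show that a stack is Adams exactly when it is affine over a product of classifying stacks of affine-linear groups. Limits then exist by inspection, and colimits are scheme-theoretic images in an explicit product.

## 1. Introduction

Fix a commutative ring $R$. A *stack* is a stack in groupoids on the fpqc site of affine $R$-schemes. An *atlas* of a stack $Y$ is an affine, faithfully flat morphism $U\to Y$ from an affine scheme. An *Adams stack* is a stack that has an atlas and on which every quasi-coherent sheaf is a quotient of a direct sum of vector bundles.

This is the definition of [S14, §1.3], since an atlas forces the diagonal to be affine (see (F1) below). These are exactly the stacks associated to Adams Hopf algebroids [S12, Theorem 1.3.1]. They form a full sub-2-category $\mathcal{AS}$ of stacks.

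**Theorem A** (Schäppi [S15, Theorem 1.1.1]). *For every commutative ring $R$, the 2-category $\mathcal{AS}$ has all small bicategorical limits and colimits, including weighted ones.*

### Previous results

Schäppi first constructed fibre products [S14, Theorem 1.8], then all limits when $\mathbb Q\subseteq R$ [S18, §6.3], and finally proved Theorem A. His proof uses generalized Tannaka duality to pass to tensor categories. It then needs:

- a presentation of $\mathrm{QCoh}$ by vector bundles, via Day convolution;
- a theory of torsors and locally free objects in non-abelian tensor categories;
- an existence theorem for fibre functors in arbitrary characteristic;
- enriched Grothendieck topologies.

I know of no other proof. Recent work such as [VW] recalls the theorem from Schäppi. Tonini [Ton] attaches an Adams stack of fibre functors to any quasi-compact fibred category, but leaves its universal property open.

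### What is new

We prove Theorem A without Tannaka duality and without any of the four tools above. The proof is the same over every ring.

A *pair of rank $n\ge1$* on a stack is a vector bundle $V$ of constant rank $n$ together with a surjection $\epsilon\colon V\to\mathcal O$. Let $B_n$ be the stack of pairs of rank $n$. Call a stack *basic* if it is a product $\prod_{i\in I}B_{n_i}$ over some set $I$. Theorem A follows from two statements.

**Theorem B.** *A stack is Adams if and only if it admits an affine morphism to a basic stack.*

**Theorem C.** *Let $F$ be a pseudofunctor from $\mathcal{AS}$ to small groupoids that preserves products and fibre products. Then there are an Adams stack $X$ and an object $x\in F(X)$ such that*
$$\mathrm{Hom}(X,Y)\to F(Y),\qquad g\mapsto F(g)(x),$$
*is an equivalence for every Adams stack $Y$.*

Sections 2–5 contain the whole proof of Theorem A and use no result of Schäppi's papers. Section 6 recovers two further theorems of [S15] from Theorem C.

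### Sources of the ideas

Theorem B extends a result of Totaro [Tot, Theorem 1.1]: a normal stack of finite type over a field, with affine stabilizers and the resolution property, is the quotient of an affine scheme by an affine group. Totaro uses the same affine-linear groups, in a version of Jouanolou's trick. See also Gross [Gr].

Adjoining all trivializations and splittings at once is Deligne's idea [De, §7], which is also used in [S15]. Here we apply it only to a stack that already has an atlas, where flatness is evident. Lemma 1 uses an argument of Serre [Se], and Lemma 2 is a form of Serre's affineness criterion. The proof of Theorem C is modelled on Freyd's special adjoint functor theorem [ML, V.8].

## 2. Standard facts

Fibre products are 2-fibre products, products are indexed by sets, and "small" means essentially small. We use faithfully flat descent for quasi-coherent sheaves and affine morphisms [Vi, Chapter 4].

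**(F1) Descent.** Let $u\colon U\to Y$ be an atlas. Then $\mathrm{QCoh}(Y)$ is the category of $\mathcal O(U)$-modules with descent data. In particular:

- it is abelian, and $u^*$ is exact and faithful;
- $\Gamma(Y,-)$ commutes with direct sums;
- the vector bundles on $Y$ form a small category, and the closed substacks of $Y$ form a set.

A morphism of stacks to $Y$ is affine, or an equivalence, if its base change to $U$ is. The diagonal of $Y$ is affine, because its base change to the atlas $U\times U$ is the map of affine schemes $U\times_YU\to U\times U$.

**(F2) Constant rank.** On a stack $Y$ with an atlas, every vector bundle $V$ is a direct summand of one of constant rank. Indeed, the rank of $V$ is bounded by some $N$, since the atlas is quasi-compact. Let $Y_r$ be the open and closed substack where the rank is $r$. Then $V\oplus\bigoplus_{r\le N}\mathcal O_{Y_r}^{\,N-r}$ has rank $N$.

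**(F3) Affine morphisms.** An affine morphism $w\colon W\to Y$ is the relative spectrum of $w_*\mathcal O_W$, and its diagonal is a closed immersion. Suppose that $Y$ has an atlas. Its pullback is an atlas of $W$. The functor $w_*$ is exact and the counit $w^*w_*M\to M$ is surjective, as one checks on the atlas.

Consequently, *if $Y$ is Adams then so is $W$, and $\mathrm{QCoh}(W)$ is generated by the $w^*V$, where $V$ runs over the vector bundles of constant rank on $Y$.*

**(F4) Products.** A product of affine morphisms $W_i\to Y_i$ is affine. Indeed, over a point $\mathrm{Spec}\,A\to\prod Y_i$ it is the spectrum of a tensor product $\bigotimes_A A_i$.

If all the factors are faithfully flat, so is the product. The algebra $\bigotimes_A A_i$ is a filtered colimit of finite tensor products, so it is flat. Each of its fibres over $\mathrm{Spec}\,A$ is a filtered colimit of nonzero rings, so it is nonzero.

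## 3. Proof of Theorem B

Call $(\mathcal O^n,\mathrm{pr}_1)$ the *standard pair* of rank $n$. Its automorphism group $G_n$ consists of the invertible matrices with first row $(1,0,\dots,0)$. Thus $G_n\cong\mathbb G_a^{n-1}\rtimes \mathrm{GL}_{n-1}$ is a smooth affine group scheme defined over $\mathbb Z$.

**Lemma 1.** *A basic stack $B=\prod B_{n_i}$ is Adams, and the standard pairs define an atlas $\mathrm{Spec}\,R\to B$.*

*Proof.* On an affine scheme, every pair is Zariski locally standard: split $\epsilon$ and trivialize its kernel. So $\mathrm{Spec}\,R\to B_n$ is a $G_n$-torsor, hence an atlas. By (F4), $\mathrm{Spec}\,R\to B$ is an atlas.

It remains to show that vector bundles generate. The stack $B$ is affine over its counterpart over $\mathbb Z$, so by (F3) we may assume $R=\mathbb Z$. By descent, quasi-coherent sheaves on $B$ are comodules over the flat Hopf algebra $H=\mathcal O(\prod G_{n_i})$.

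Let $M$ be a comodule. Its coaction $\rho\colon M\to M\otimes H$ is an injective comodule map, where $H$ coacts on the target through the second factor. Choose a surjection $L\to M$ from a free abelian group. The preimage of $\rho(M)$ in $L\otimes H$ is a torsion-free comodule that maps onto $M$. So we may assume that $M$ is torsion-free.

Given $m\in M$, choose a finitely generated subgroup $N\subseteq M$ with $\rho(m)\in N\otimes H$. Then $\rho^{-1}(N\otimes H)$ is a subcomodule containing $m$. Applying the counit shows that it lies in $N$. It is therefore free of finite rank over $\mathbb Z$, that is, a vector bundle on $B$. Thus $M$ is a sum of vector bundles. ∎

**Lemma 2.** *Let $Q$ be a stack with an atlas $u\colon U\to Q$. If $\mathcal O_Q$ generates $\mathrm{QCoh}(Q)$ and $\Gamma(Q,-)$ is exact, then $Q$ is an affine scheme.*

*Proof.* Put $C=\Gamma(Q,\mathcal O_Q)$, and let $\pi\colon Q\to S=\mathrm{Spec}\,C$ be the canonical map. Both adjoint functors
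$$\pi^*\colon \mathrm{Mod}_C\rightleftarrows\mathrm{QCoh}(Q):\Gamma$$
preserve direct sums and cokernels. The unit is invertible at $C$, and the counit is invertible at $\mathcal O_Q$. Every object on either side is the cokernel of a map between direct sums of copies of $C$, respectively $\mathcal O_Q$. So the adjunction is an equivalence.

It follows that $u^*\pi^*$ is exact and faithful, so $\pi u\colon U\to S$ is faithfully flat. Also, the counit at $u_*\mathcal O_U$ is an isomorphism of algebras
$$\mathcal O_Q\otimes_C\mathcal O(U)\to u_*\mathcal O_U .$$
Taking relative spectra, $(u,\mathrm{id})\colon U\to Q\times_SU$ is an equivalence. Hence so is the projection $Q\times_SU\to U$. By (F1), $\pi$ is an equivalence. ∎

*Proof of Theorem B.* A stack affine over a basic stack is Adams by Lemma 1 and (F3).

Conversely, let $Y$ be Adams. Choose a representative of every isomorphism class of pairs on $Y$, in every rank. Together they define a morphism $f\colon Y\to B$ to a basic stack. Let $q\colon Q\to Y$ be the pullback of the atlas $\mathrm{Spec}\,R\to B$. Then $q$ is affine, and *every pair on $Y$ becomes standard on $Q$*.

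By (F1), $f$ is affine provided that $Q$ is an affine scheme. We check the two hypotheses of Lemma 2.

*Generation.* Let $V$ be a vector bundle of constant rank on $Y$. Then $(\mathcal O_Y\oplus V,\mathrm{pr}_1)$ is a pair, so $q^*V$ is a quotient of a free sheaf. By (F3), $\mathcal O_Q$ generates $\mathrm{QCoh}(Q)$.

*Exactness.* Let $M\to N$ be a surjection in $\mathrm{QCoh}(Q)$, and let $s\in\Gamma(Q,N)$. View $s$ as a map $\mathcal O_Y\to q_*N$. Since $q_*$ is exact, the projection
$$K=q_*M\times_{q_*N}\mathcal O_Y\longrightarrow\mathcal O_Y$$
is surjective. Write $K$ as a quotient of a direct sum of vector bundles of constant rank. Finitely many summands already surject onto $\mathcal O_Y$, as one sees on an atlas.

Their sum is a pair $(V,\epsilon)$ with a map $V\to q_*M$ lifting $s\epsilon$. By adjunction, we obtain $t\colon q^*V\to M$ lifting $s\circ q^*\epsilon$. The pair is standard on $Q$, so $q^*\epsilon$ has a section $\sigma$. Then $t\sigma\in\Gamma(Q,M)$ lifts $s$. ∎

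**Corollary 3.** *For Adams stacks $X$ and $Y$, the groupoid $\mathrm{Hom}(X,Y)$ is small.*

*Proof.* Choose an affine morphism $f\colon Y\to B$ with $B$ basic. By (F1), $\mathrm{Hom}(X,B)$ is small. The fibre of $\mathrm{Hom}(X,Y)\to\mathrm{Hom}(X,B)$ over $g$ is the set of algebra maps $g^*f_*\mathcal O_Y\to\mathcal O_X$. ∎

## 4. Limits

We show that $\mathcal{AS}$ is closed under small weighted bilimits of stacks. For products this follows from Theorem B and (F4), since a product of basic stacks is basic.

Now let $J$ be a small 2-category, $D\colon J\to\mathcal{AS}$ a pseudofunctor, and $\omega\colon J\to\mathbf{Cat}$ a weight. The bilimit $L$ in stacks is computed pointwise: $L(T)$ is the groupoid of pseudonatural transformations $\omega\to D(-)(T)$. Such a transformation consists of:

1. objects $y_{j,a}\in D_j(T)$, for $j\in J$ and $a\in\omega(j)$;
2. isomorphisms $y_{j,a}\to y_{j,a'}$ for the arrows $a\to a'$ of $\omega(j)$, and isomorphisms $D_\phi(y_{j,a})\to y_{k,\omega_\phi(a)}$ for the 1-cells $\phi\colon j\to k$.

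These are subject to a set of equations between isomorphisms, expressing functoriality, naturality and coherence.

Forgetting the data in (2) gives a morphism $L\to\prod_{j,a}D_j$. Fix a point of the target over an affine scheme $T$. Each isomorphism in (2) is parametrized by an Isom scheme, which is affine over $T$ because the $D_j$ have affine diagonal. The product of these schemes over $T$ is affine. Each equation is the equalizer of two maps from this product to another Isom scheme, so it defines a closed subscheme. The fibre of $L$ is the intersection of these closed subschemes.

Thus $L$ is affine over the Adams stack $\prod_{j,a}D_j$. It is Adams by (F3). This proves the half of Theorem A concerning limits.

## 5. Colimits

Let $F$ be as in Theorem C. In the application, $F(Y)$ is the groupoid of cocones with vertex $Y$ on a fixed diagram. For $p\in F(Y)$ and $g\colon Y\to Y'$, we write $gp$ for $F(g)(p)$.

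### Lifts

Given $w\colon W\to Y$ in $\mathcal{AS}$, a *lift* of $p\in F(Y)$ to $W$ is an object $a\in F(W)$ with an isomorphism $wa\cong p$. Lifts form a small groupoid $\mathrm{Lift}(p,W)$. Since $F$ preserves products and fibre products, lifts obey the same rules as lifts of a morphism of stacks.

**(L1)** For $g\colon Y\to Y'$ and $W'\to Y'$, we have $\mathrm{Lift}(p,\,Y\times_{Y'}W')\simeq\mathrm{Lift}(gp,W')$.

**(L2)** Let $W=Y\times_{\prod_iY}\prod_iW_i$ be the product over $Y$ of a family $W_i\to Y$. Then $\mathrm{Lift}(p,W)\simeq\prod_i\mathrm{Lift}(p,W_i)$.

**(L3)** If $W\subseteq Y$ is a closed substack, then $W\simeq W\times_YW$. So by (L2), a lift of $p$ to $W$ is unique up to unique isomorphism if it exists. When it exists, we say that $W$ *contains* $p$.

**(L4)** If $W\to Y$ is affine, the isomorphisms between two lifts $a,a'$ are the lifts of $(a,a')\in F(W\times_YW)$ to the diagonal. The diagonal is closed, so there is at most one such isomorphism. We may therefore regard $\mathrm{Lift}(p,W)$ as a set.

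### Proof of Theorem C

We construct $X$ in three steps.

**Step 1.** Let $B$ be the basic stack with one factor $B_n$ for each $n$ and each isomorphism class $\xi$ in $F(B_n)$. Let $b\in F(B)$ be an object with components $\xi$.

If $B'$ is any basic stack, then every object of $F(B')$ is isomorphic to $gb$ for some $g\colon B\to B'$. Indeed, take the components of $g$ to be suitable projections.

**Step 2.** For a vector bundle $V$ on $B$, put $\mathbb A(V)=\mathrm{Spec}_B(\mathrm{Sym}\,V)$. Let $E\to B$ be the product over $B$ with one factor $\mathbb A(V)$ for each $V$, up to isomorphism, and each $\lambda\in\mathrm{Lift}(b,\mathbb A(V))$. By (L2), there is a lift $e\in F(E)$ of $b$ with components $\lambda$.

**Step 3.** Let $X\subseteq E$ be the intersection of all closed substacks that contain $e$. By (L2), $X$ contains $e$. Let $x\in F(X)$ be the lift. By construction,

$$\text{the only closed substack of }X\text{ that contains }x\text{ is }X.\tag{1}$$

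The morphism $h\colon X\to B$ is affine, so $X$ is Adams. Also $hx\cong b$.

**Claim.** *For every affine morphism $w\colon W\to X$, the map $s\mapsto sx$ is a bijection from the sections of $w$ to $\mathrm{Lift}(x,W)$.*

*Injectivity.* Suppose $sx=tx$. The equalizer of $s$ and $t$ is the preimage of the diagonal under $(s,t)\colon X\to W\times_XW$. It is closed in $X$, and it contains $x$ by (L4) and (L1). By (1), $s=t$.

*Surjectivity.* By (F3), there is a surjection $\bigoplus_ih^*V_i\to w_*\mathcal O_W$, where the $V_i$ are vector bundles on $B$. It embeds $W$ as a closed substack of $W'$, the product over $X$ of the stacks $X\times_B\mathbb A(V_i)$.

Let $a\in\mathrm{Lift}(x,W)$, and let $a'$ be its image in $\mathrm{Lift}(x,W')$. By (L1) and (L2), $a'$ is a family of lifts $\lambda_i\in\mathrm{Lift}(b,\mathbb A(V_i))$. Project $X\subseteq E$ to the factors indexed by the $(V_i,\lambda_i)$. This defines a section $s$ of $W'\to X$ with $sx=a'$.

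Now $W$ contains $sx$, so the closed substack $s^{-1}(W)$ contains $x$ by (L1). By (1), $s$ is a section of $W$. Finally, $sx=a$ by the uniqueness in (L3). This proves the Claim.

Let $Y\to Y'$ be an affine morphism of Adams stacks and let $g\colon X\to Y'$. Applying the Claim to $W=X\times_{Y'}Y$ and using (L1), we obtain:

$$\text{lifts of }g\text{ to }Y\text{ correspond bijectively to lifts of }gx\text{ to }Y.\tag{2}$$

Now fix an Adams stack $Y$, and consider $\mathrm{Hom}(X,Y)\to F(Y)$.

*It is fully faithful.* Apply (2) to the diagonal $Y\to Y\times Y$ and a map $g=(g_1,g_2)$. The two sides are $\mathrm{Isom}(g_1,g_2)$ and $\mathrm{Isom}(g_1x,g_2x)$.

*It is essentially surjective.* Let $y\in F(Y)$. By Theorem B, there is an affine morphism $f\colon Y\to B'$ with $B'$ basic. By Step 1, there is $g\colon B\to B'$ with $fy\cong gb\cong ghx$. So $y$ is a lift of $(gh)x$. By (2), $y\cong g'x$ for some lift $g'\colon X\to Y$ of $gh$. ∎

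### End of the proof of Theorem A

Let $D\colon J\to\mathcal{AS}$ be a small diagram and $\omega\colon J^{\mathrm{op}}\to\mathbf{Cat}$ a weight. Let
$$F(Y)=\mathrm{PsNat}\bigl(\omega,\ \mathrm{Hom}(D(-),Y)\bigr)$$
be the groupoid of weighted cocones with vertex $Y$. It is small by Corollary 3. The pseudofunctor $F$ preserves products and fibre products, because each $\mathrm{Hom}(D_j,-)$ does and limits commute with limits.

Theorem C gives an Adams stack $X$ with a universal cocone $x\in F(X)$. By definition, this is the bicolimit. ∎

## 6. Two further consequences

Nothing in this section is needed for Theorem A. Both statements are due to Schäppi [S15].

**Corollary 4.** *Let $P$ be a stack that is a small bicolimit of affine schemes. Then there is a morphism $P\to X$ that is universal among morphisms from $P$ to Adams stacks.*

*Proof.* Apply Theorem C to $F=\mathrm{Hom}(P,-)$. Its values are small by Corollary 3. ∎

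Let $\mathcal{RM}$ be the 2-category of small, finitely cocomplete, $R$-linear symmetric monoidal categories whose tensor product is right exact in each variable. Its morphisms are the right exact $R$-linear symmetric strong monoidal functors. To translate Theorem C into this setting, we use two results that predate [S15].

- **(T1)** The assignment $Y\mapsto\mathrm{QCoh}_{\mathrm{fp}}(Y)$ is a biequivalence from $\mathcal{AS}^{\mathrm{op}}$ onto the full sub-2-category of weakly Tannakian categories in $\mathcal{RM}$ ([S12, Theorem 1.3.3], [S14, Theorem 1.6]).
- **(T2)** It sends fibre products to pushouts in $\mathcal{RM}$ [S18, Theorem 1.1 and §4].

**Corollary 5** ([S15, Theorem 1.2.1]). *The inclusion of the weakly Tannakian categories in $\mathcal{RM}$ has a right biadjoint.*

*Proof.* For $\mathcal A\in\mathcal{RM}$, put $F(Y)=\mathcal{RM}(\mathrm{QCoh}_{\mathrm{fp}}(Y),\mathcal A)$. This category is small. It is a groupoid, because monoidal natural transformations are invertible on dualizable objects, and every finitely presentable sheaf is the cokernel of a map of vector bundles. Since $\mathrm{QCoh}_{\mathrm{fp}}(\mathrm{Spec}\,R)$ is initial in $\mathcal{RM}$, (T2) shows that $F$ preserves fibre products and finite products.

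Let $Y=\prod_{i\in I}Y_i$, with atlas $U=\prod U_i$, and let $Y_S$ be the subproduct over a finite subset $S\subseteq I$. The objects of $\mathrm{QCoh}_{\mathrm{fp}}(Y)$ are the finitely presented $\mathcal O(U)$-modules with descent data [Ho, Proposition 1.3.3]. The affine schemes $U$, $U\times_YU$ and $U\times_YU\times_YU$ are the cofiltered limits of their analogues for the $Y_S$. Finitely presented modules, maps between them, and equalities of such maps all come from a finite stage [EGA, 8.5.2].

So $\mathrm{QCoh}_{\mathrm{fp}}(Y)$ is the filtered bicolimit of the categories $\mathrm{QCoh}_{\mathrm{fp}}(Y_S)$. It is also their bicolimit in $\mathcal{RM}$, since linearity, monoidal structure and right exactness each involve finitely many objects and arrows at a time. Hence
$$F(Y)\simeq\lim_SF(Y_S)\simeq\prod_iF(Y_i).$$
Theorem C now gives a functor $\mathrm{QCoh}_{\mathrm{fp}}(X)\to\mathcal A$. By (T1), it is universal among morphisms from weakly Tannakian categories to $\mathcal A$. ∎
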